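\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ga}[1]{\langle #1\rangle}

\title{A Torelli theorem for near-group categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
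\subjclass[2020]{Primary 46L37; Secondary 18M20, 11R42}
\keywords{subfactors, fusion categories, class groups, Stark units}

\begin{document}

\begin{abstract}
Radchenko and Wheeler attach a near-group fusion category to every matrix in $\SL_2(\Z)$ of trace greater than $2$. We show that this category, and even its Morita class, determines the matrix up to conjugacy. For trace at least $8$, every field of definition of the category or of its center contains a narrow ring class field of a real quadratic field. For odd $n\geq 3$, we show that the number of generalized Haagerup subfactors for $\Z_n$ is at least the class number of discriminant $n^2+4$, which is $n^{1+o(1)}$. The proofs combine the rank one Stark conjecture for real quadratic fields, now a theorem, with a non-vanishing result for local zeta integrals.
\end{abstract}

\maketitle

\section{Introduction}

A near-group category of type $G+|G|$ is a fusion category whose simple objects are the elements of a finite abelian group $G$ and one further object $\rho$, with
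$$g\otimes\rho\cong\rho\cong\rho\otimes g,\qquad \rho\otimes\rho\cong\bigoplus_{g\in G}g\oplus|G|\rho .$$
These categories and the generalized Haagerup categories are the two basic families of quadratic categories with irrational dimensions. Izumi reduced the classification of both families to systems of polynomial equations \cite{Iz01,Iz18}, which were then solved one small group at a time \cite{EG11,EG14,Iz18}.

Such computations raise two questions. The first is whether solutions exist for infinitely many groups. The second is how the solutions for a given group are organized, since their number is irregular. For instance, among the generalized Haagerup categories for even cyclic groups whose extensions were constructed by Grossman, Izumi and Snyder \cite{GIS}, there are two for each of $\Z_6$ and $\Z_{10}$, but one for each of $\Z_2$, $\Z_4$ and $\Z_8$.

The first question was answered recently. Huang \cite{Hu} and Gannon, Schopieray and Yadav \cite{GSY} constructed one solution of the generalized Haagerup equations for each odd cyclic group. Radchenko and Wheeler \cite{RW1} constructed a near-group category $\cC_\gamma$, with $|G|=\mathrm{tr}(\gamma)-2$, from each $\gamma\in\SL_2(\Z)$ of trace greater than $2$.

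This paper concerns the second question. The category $\cC_\gamma$ retains only finitely many values of a special function attached to $\gamma$, indexed by an abstract finite group. We prove that nothing about the conjugacy class of $\gamma$ is lost.

\begin{theorem}\label{main}
For $\gamma_1,\gamma_2\in\SL_2(\Z)$ of trace greater than $2$, the following are equivalent:
\begin{enumerate}
\item $\gamma_1$ and $\gamma_2$ are conjugate in $\SL_2(\Z)$;
\item $\cC_{\gamma_1}$ and $\cC_{\gamma_2}$ are tensor equivalent;
\item $\cC_{\gamma_1}$ and $\cC_{\gamma_2}$ are Morita equivalent.
\end{enumerate}
\end{theorem}

Thus the oriented closed geodesics on the modular surface, or equivalently the narrow ideal classes of real quadratic orders together with a totally positive unit greater than $1$, inject into the Morita classes of fusion categories. The $\cC_\gamma$ have unitary Galois conjugates, and it follows that there are at least $N^{1-o(1)}$ unitary near-group categories of type $\Z_N+N$.

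The class group is also visible in the Galois action, as it is for elliptic curves with complex multiplication.

\begin{theorem}\label{moduli}
Let $\mathrm{tr}(\gamma)\geq8$, and let $R$ be the real quadratic order of integer matrices commuting with $\gamma$. If $\sigma\in\Gal(\overline\Q/\Q)$ and ${}^\sigma\cC_\gamma$ is Morita equivalent to $\cC_\gamma$, then $\sigma$ is the identity on the narrow ring class field of $R$.
\end{theorem}

In particular this field lies in every number field over which $\cC_\gamma$, or the braided category $\cZ(\cC_\gamma)$, has a split form. Every real quadratic order occurs as $R$. Non-cyclotomic fusion categories were first found by Morrison and Snyder \cite{MoS}, and a non-cyclotomic modular category is given in \cite{GSY}.

The same method applies to generalized Haagerup subfactors. We write $h(\Delta)$ and $h^+(\Delta)$ for the class number and narrow class number of the quadratic order of discriminant $\Delta$.

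\begin{theorem}\label{haagerup}
For every odd $n\geq3$ there are at least $h(n^2+4)$ generalized Haagerup subfactors for $\Z_n$ whose principal even parts are pairwise Morita inequivalent and have trivial Brauer-Picard group.
\end{theorem}

These subfactors all have index $(n+2+\sqrt{n^2+4})/2$ and the same principal graph, a star with $n$ legs of length three. Gannon, Schopieray and Yadav enumerated the solutions for odd $n\leq43$, and observed that $\Z_{15}$ has three Galois conjugate solutions which are not Morita equivalent. Theorem \ref{haagerup} accounts for this example, as $h(229)=3$.

Our main input is the rank one Stark conjecture for real quadratic fields, proved by Radchenko and Wheeler \cite{RW2}. It turns an equality between absolute values of structure constants into one equality for each Hecke character of mixed signature. The idea of using the non-vanishing of $L'(0,\chi)$ to show that Stark units generate class fields is classical \cite{St,Ro}. To get Theorem \ref{main} we have to allow arbitrary orders and imprimitive characters, and to work with an isomorphism of groups which is not known to be linear over the order. Related parametrizations by classes of quadratic forms have been proposed for equiangular lines \cite{AFK}, and work in progress on Haagerup-Izumi categories and ray class fields is mentioned in \cite{Ev}.

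Our results give the injective half of a classification. We do not prove that every near-group category of type $G+|G|$ is a Galois conjugate of some $\cC_\gamma$, nor do we prove the converse of Theorem \ref{moduli}.

Section 2 collects the results we use. Section 3 shows how to recover a lattice from its Stark units. Section 4 proves Theorems \ref{main} and \ref{moduli}, and Section 5 proves Theorem \ref{haagerup}.

\section{Background}

\subsection{Fusion categories}
Fusion categories are taken over $\overline\Q\subset\mathbb C$, and ${}^\sigma\cC$ denotes a Galois conjugate. Two fusion categories are Morita equivalent if and only if their centers are equivalent as braided categories.

Suppose that $\cB$ is a braided fusion category and $U:\cB\to\cC$ is a surjective central tensor functor. The right adjoint of $U$ sends $1$ to a connected \'etale algebra $A$ with $\FP(A)=\FP(\cB)/\FP(\cC)$. Moreover $\cC$ is tensor equivalent to the category of $A$-modules in $\cB$, in such a way that $U$ becomes the free module functor \cite[Section 3]{DMNO}.

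\subsection{Lattices}
Fix an integer $N\geq1$. Define $\varepsilon>1$ by $\varepsilon+\varepsilon^{-1}=N+2$, and let $K=\Q(\varepsilon)\subset\mathbb R$. We write $\cO$ for its ring of integers and $\alpha\mapsto\alpha'$ for its non-trivial automorphism. The real places $\infty_1$ and $\infty_2$ correspond to $\alpha$ and $\alpha'$. Put $t=\varepsilon-1$, so that
\begin{equation}\label{tt}
tt'=-N,\qquad t'=-t/\varepsilon .
\end{equation}

Let $\Lambda\subset K$ be a lattice with $\varepsilon\Lambda=\Lambda$, and let $R$ be its ring of multipliers. The index $m=[R:\Z[\varepsilon]]$ satisfies $m^2\,\mathrm{disc}(R)=N(N+4)$. Set
$$Q_\Lambda(y)=\frac{yy'}{[R:\Lambda]},\qquad \omega_\Lambda(y,w)=\frac{yw'-y'w}{[R:\Lambda]\sqrt{\mathrm{disc}(R)}} ,$$
where $[R:\Lambda]$ is the generalized index. For each prime $p$, the completion $\Lambda_p$ is a free $R_p$-module of rank one, and $y\in\Lambda_p$ is a generator exactly when $Q_\Lambda(y)\in\Z_p^\times$.

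Let $\gamma$ be the matrix of multiplication by $\varepsilon$, acting on row vectors, in a basis $e_1,e_2$ with $\omega_\Lambda(e_1,e_2)=1$. This gives a bijection between $\varepsilon$-stable lattices up to totally positive scalars and conjugacy classes of trace $N+2$ in $\SL_2(\Z)$.

The group $G_\Lambda=\Lambda/t\Lambda$ has order $N$. With $\mathbf e(x)=e^{2\pi ix}$, it carries a Gaussian and an associated bicharacter \cite[Section 1]{RW1}:
\begin{equation}\label{gauss}
\ga y=\pm\,\mathbf e\Big(\frac{mQ_\Lambda(y)}{2N}\Big),\qquad \ga{y;w}=\frac{\ga{y+w}}{\ga y\ga w}=\mathbf e\Big(\frac{\omega_\Lambda(ty,w)}{N}\Big).
\end{equation}
Here the sign is $+$ if and only if $y\in2\Lambda$. The same formulas hold on the primary part $\Lambda_p/t\Lambda_p$, with $\mathbf e$ regarded as a function on $\Q_p/\Z_p$, and with no sign when $p$ is odd.

Let $\A^\times$ be the group of finite ideles of $K$. We denote the Artin map by $a\mapsto[a]$, normalized so that uniformizers go to arithmetic Frobenius elements. It maps $\A^\times$ onto $\Gal(K^{\mathrm{ab}}/K)$. The automorphism $[a]$ is trivial on the narrow ring class field of $R$ if and only if $a\Lambda$ is a totally positive multiple of $\Lambda$.

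Let $\cS$ be the additive group of functions on $K$ generated by the indicator functions of cosets of lattices. We identify a coset with its indicator function. We also view $\cS$ as the group of locally constant, compactly supported, integer valued functions on the finite adeles. Then $\A^\times$ acts by $(af)(x)=f(a^{-1}x)$.

\subsection{The categories $\cC_\gamma$}
Radchenko and Wheeler define a function $F_\Lambda:G_\Lambda\to\overline\Q^\times$, called $F^+_\gamma$ in \cite{RW1}, by special values of Faddeev's modular quantum dilogarithm. It satisfies
\begin{equation}\label{Fprops}
\begin{gathered}
F_\Lambda(0)=\varepsilon^{1/2},\qquad F_\Lambda(y)F_\Lambda(-y)=\ga y^{-1}\quad(y\neq0),\\
\overline{F_\Lambda(y)}=\ga yF_\Lambda(y),\qquad \sum_yF_\Lambda(y)=\mu_\gamma\sqrt{N\varepsilon},
\end{gathered}
\end{equation}
where $\gamma$ is chosen with positive lower left entry and $\mu_\gamma$ is the multiplier of the Dedekind eta function. See \cite[Theorem 2]{RW1} and \cite[Section 4]{GRW}. The function $F_\Lambda$ solves a form of Izumi's near-group equations, whose solutions are called finite quantum dilogarithms.

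\begin{theorem}[{\cite[Theorem 12 and Section 5.5]{RW1}}]\label{recon}
A finite quantum dilogarithm $E$ on $G$ defines a near-group category $\cC(E)$ of type $G+|G|$. The tensor equivalence class of $\cC(E)$ determines the pair $(G,E)$ up to isomorphism.
\end{theorem}

By definition $\cC_\gamma=\cC(F_\Lambda)$; it depends only on the conjugacy class of $\gamma$ \cite[Section 1.3]{GRW}. The construction is algebraic, so that ${}^\sigma\cC(E)\cong\cC(\pm\sigma\circ E)$, with sign $\sigma(\sqrt N)/\sqrt N$. If $|E(y)|=1$ for all $y\neq0$, then $\cC(E)$ is one of Izumi's unitary categories. The center of a unitary near-group category of type $G+|G|$ has exactly $|G|$ invertible objects \cite[Section 6]{Iz01}, \cite[Section 4]{EG14}.

\subsection{Zeta functions and Stark units}
For $f\in\cS$, choose $k\geq1$ with $\varepsilon^kf=f$, and define
$$Z(s,f)=\frac1k\sum_{\alpha\in K^\times/\varepsilon^{k\Z}}f(\alpha)\,\sgn(\alpha')\,|\alpha\alpha'|^{-s},\qquad \ell(f)=-\tfrac12Z'(0,f),$$
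using analytic continuation. Neither depends on $k$.

Let $Y$ be a coset of a lattice, and let $A,B\in K$ be positive and linearly independent over $\Q$. Put $\mathsf C(A,B)=\Q_{\geq0}A+\Q_{>0}B$ and
$$\Xi(s;Y,A,B)=\sum_{\alpha\in(-Y)\cap\mathsf C(B,A)}\alpha^{-s}-\sum_{\alpha\in Y\cap\mathsf C(A,B)}\alpha^{-s}.$$
This is additive in $Y$, and additive under subdivision of the cone. If $Y=w+\Z A+\Z B$ with $w\in[0,1)A+(0,1]B$, it is the difference of the Barnes double zeta functions at $A+B-w$ and at $w$. Hence it vanishes at $s=0$, and its derivative there is $\log S(w\,|\,A,B)$, where $S$ is the double sine function.

\begin{theorem}[Shintani, Yamamoto; see {\cite[Section 2.3]{RW1}}]\label{limit}
If $0\notin Y$ and $\varepsilon Y=Y$, then $\ell(Y)=\Xi'(0;Y,1,\varepsilon)$. For $y\in\Lambda\setminus t\Lambda$ we have $\log|F_\Lambda(y)|=\ell(y+t\Lambda)$.
\end{theorem}

These formulas, which go back to \cite{Sh,Ya}, are stated in \cite{RW1} for fractional ideals of $\cO$. The first extends to all lattices by additivity, after replacing $\varepsilon$ by a power. The second is deduced there from the first by writing $|F_\Lambda(y)|$ as a product of double sines, a calculation which does not involve $R$. Arbitrary orders are also treated in \cite{Ko}.

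The next result is Stark's conjecture \cite{St}, \cite[Chapter IV]{Ta} for the field $K$. Its proof is due to Radchenko and Wheeler \cite{RW2}; we cite it following \cite[Section 1.2]{GRW}.

\begin{theorem}\label{stark}
Let $\mathfrak f$ be a non-zero proper ideal of $\cO$, and let $L\subset\mathbb R$ be the ray class field modulo $\mathfrak f\infty_2$. There is a unit $u\in L$, of absolute value $1$ at all places above $\infty_2$, such that
$$\log|\sigma_c(u)|=-2\zeta'(0,c)$$
for every ray class $c$. Here $\sigma_c$ is the Artin symbol of $c$, and $\zeta(s,c)$ is its partial zeta function.
\end{theorem}

\section{Recovering the lattice}

\subsection{Hecke characters}
Let $\cX$ be the set of continuous finite order characters $\chi$ of $\A^\times$ with $\chi(\beta)=\sgn(\beta')$ for $\beta\in K^\times$. These are the ray class characters which are even at $\infty_1$ and odd at $\infty_2$. By the functional equation and the non-vanishing of $L(1,\overline\chi)$, the function $L(s,\chi)$ has a simple zero at $s=0$.

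We begin by restating Theorem \ref{stark} for arbitrary elements of $\cS$.

\begin{lemma}\label{recip}
Let $f\in\cS$. Then $Z(0,f)=0$, the number $e^{\ell(f)}$ is algebraic, and for $\sigma\in\Gal(\overline\Q/\Q)$ we have
$$|\sigma(e^{\ell(f)})|=\begin{cases}e^{\ell(a^{-1}f)}&\text{if }\sigma|_{K^{\mathrm{ab}}}=[a],\\1&\text{if }\sigma|_K\neq\mathrm{id}.\end{cases}$$
\end{lemma}

\begin{proof}
By additivity we may take $f=x+\mathfrak b$, with $\mathfrak b$ a fractional ideal of $\cO$. If $x\in\mathfrak b$, then $Z(s,af)=0$ for all $a$, by the symmetry $\alpha\mapsto-\alpha$.

Otherwise let $\mathfrak f$ be the annihilator of $x$ in $K/\mathfrak b$. As $\alpha$ runs through the elements of $x+\mathfrak b$ with $\alpha'>0$, the ideal $\alpha\mathfrak f\mathfrak b^{-1}$ runs through the integral ideals of one ray class $c_+$ modulo $\mathfrak f\infty_2$. The elements with $\alpha'<0$ give a class $c_-$. Therefore
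$$Z(s,f)=r\,\mathrm N(\mathfrak f\mathfrak b^{-1})^s\big(\zeta(s,c_+)-\zeta(s,c_-)\big),$$
where $r$ is a positive rational number depending only on $\mathfrak f$. The classes $c_\pm$ differ by the sign class at $\infty_2$, so the bracket is a linear combination of the (possibly imprimitive) $L$-functions of characters in $\cX$. It thus vanishes at $0$, and
$$e^{\ell(f)}=|\sigma_{c_+}(u)/\sigma_{c_-}(u)|^{r/4}.$$
Replacing $f$ by $a^{-1}f$ leaves $\mathfrak f$ unchanged and multiplies $c_\pm$ by the class of $a$. The lemma now follows from Theorem \ref{stark}.
\end{proof}

By (\ref{Fprops}) and Theorem \ref{limit}, we have
\begin{equation}\label{Fsquare}
\ga yF_\Lambda(y)^2=e^{2\ell(y+t\Lambda)}\qquad(y\neq0).
\end{equation}
So ${}^\sigma\cC_\gamma$ is unitary whenever $\sigma|_K\neq\mathrm{id}$; compare \cite[Section 1.2]{GRW}.

For $f\in\cS$ and $\chi\in\cX$, define the normalized Tate integral
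$$z(f,\chi)=\Big[L(s,\chi)^{-1}\int_{\A^\times}f(a)\chi(a)|a|^s\,d^\times a\Big]_{s=0},$$
where each $\cO_p^\times$ has volume $1$. The expression in brackets is entire, and $z(af,\chi)=\chi(a)z(f,\chi)$. If $f$ is a product of functions $f_p$ on $K_p=K\otimes\Q_p$, then $z(f,\chi)$ is the product of the analogous local quantities $z_p(f_p,\chi_p)$, almost all of which equal $1$.

\begin{lemma}\label{allchars}
If $\ell(f)=0$, then $z(f,\chi)=0$ for every $\chi\in\cX$.
\end{lemma}

\begin{proof}
By Lemma \ref{recip}, $\ell(a^{-1}f)=0$ for all $a$. Choose a compact open subgroup $W\subset\A^\times$ which fixes $f$ and lies in the kernel of $\chi$. Let $a_1,\dots,a_k$ represent $\A^\times/K^\times W$. The group $K^\times\cap W$ is commensurable with $\varepsilon^\Z$, so there is a constant $c>0$ with
$$\int_{\A^\times}f(a)\chi(a)|a|^s\,d^\times a=c\sum_i\chi(a_i)|a_i|^sZ(s,a_i^{-1}f).$$
The right side vanishes to order at least two at $s=0$, whereas $L(s,\chi)$ has a simple zero.
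\end{proof}

\subsection{Local factors}
In this subsection we fix a prime $p$ and a unitary character $\chi$ of $K_p^\times$. The orders of $K_p$ are the rings $R_{p,e}=\Z_p+p^e\cO_p$, for $e\geq0$. Let $\delta$ be $1$, $-1$ or $0$ according as $p$ is split, inert or ramified. Then
\begin{equation}\label{index}
[\cO_p^\times:R_{p,e}^\times]=p^{e-1}(p-\delta)\qquad(e\geq1).
\end{equation}
Write
$$\lambda=L_p(0,\chi)^{-1}=\prod(1-\chi(\pi_v)),$$
where the product is over the places $v\mid p$ at which $\chi$ is unramified, and $\pi_v$ is a uniformizer.

\begin{lemma}\label{order}
If $\chi$ is trivial on $R_{p,e}^\times$, then $z_p(R_{p,e},\chi)\neq0$.
\end{lemma}

\begin{proof}
For $e=0$ the value is $1$, so let $e\geq1$. Put $c=\chi(p)$, and use the decomposition
$$R_{p,e}=p^e\cO_p\sqcup\bigsqcup_{i=1}^ep^{e-i}R_{p,i}^\times .$$

Suppose first that $\chi$ is ramified. Since it is trivial on $\Z_p^\times$, it is ramified at every place above $p$, and $\lambda=1$. Let $j\geq1$ be minimal such that $\chi$ is trivial on $R_{p,j}^\times$. Then
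$$z_p(R_{p,e},\chi)=\sum_{i=j}^e\frac{c^{e-i}}{p^{i-1}(p-\delta)} .$$
This is a geometric progression whose ratio has modulus $1/p$, so it is not zero.

If $\chi$ is unramified, then
$$c^{-e}z_p(R_{p,e},\chi)=1+\frac{p\lambda}{p-\delta}\cdot\frac{1-(pc)^{-e}}{pc-1}.$$
This vanishes only if
\begin{equation}\label{vanish}
(p-\delta)(pc-1)+p\lambda=p\lambda(pc)^{-e}.
\end{equation}
Write $b_v=\chi(\pi_v)$. In the split, inert and ramified cases respectively, the left side of (\ref{vanish}) equals
$$(1-pb_{v_1})(1-pb_{v_2}),\qquad p^2b_v-1,\qquad pb_v(pb_v-1).$$
Since $|1-qb|>|1-b|$ for $q>1$ and $|b|=1$, its modulus exceeds $|\lambda|$. The right side has modulus at most $|\lambda|$.
\end{proof}

Now let $R_p=R_{p,e}$ contain $\varepsilon$. Set
$$H_p=R_p^\times\cap(1+tR_p),\qquad V(y)=z_p(y+tR_p,\chi)\quad(y\in R_p/tR_p).$$
If $p\nmid N$ then $H_p=R_p^\times$. If $p\mid N$, then $t$ is a non-unit at every place above $p$ by (\ref{tt}), and $H_p=1+tR_p$.

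\begin{lemma}\label{local}
The function $V$ is non-zero if and only if $\chi$ is trivial on $H_p$. In that case one of the following holds:
\begin{enumerate}
\item $\chi$ is trivial on $R_p^\times$, and $V(0)\neq0$;
\item $p\mid N$ and $V(1)\neq0$;
\item $p\mid N$ and $K_p=\Q_p\times\Q_p$, and for a suitable ordering of the factors, $V$ is supported on the multiples of $x=(0,p^e)$ and $V(x)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V(\alpha y)=\chi(\alpha)V(y)$ for $\alpha\in R_p^\times$. So $V=0$ unless $\chi$ is trivial on $H_p$, which we now assume.

If $\chi$ is trivial on $R_p^\times$, then $V(0)=\chi(t)z_p(R_p,\chi)\neq0$ by Lemma \ref{order}. Otherwise $p\mid N$, and $V(1)=\lambda\,\vol(H_p)$. This gives (2) unless $\lambda=0$.

If $\lambda=0$, then $\chi$ is trivial on $K_v^\times$ for some $v\mid p$. Hence $p$ splits, and we can write $\chi=(1,\chi_2)$ with $\chi_2$ ramified. For such a character,
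$$z_p(f,\chi)=\int_{\Q_p^\times}f(0,w)\chi_2(w)\,d^\times w,$$
the integral being summed over the shells $p^i\Z_p^\times$. This is immediate for product functions, which span. Since $R_p\cap(0\times\Q_p)=\Z_px$, the function $V$ is supported on the multiples of $x$. Write $t=(t_1,t_2)$. The coset $x+tR_p$ meets $0\times\Q_p$ in $(1+t_2\Z_p)x$. The character $\chi_2$ is trivial on $1+t_2\Z_p$, because this group is the second projection of $H_p$. Therefore $V(x)\neq0$.
\end{proof}

\subsection{Rigidity}
For an order $R$ of $K$ containing $\varepsilon$, let $H_R=\prod_pH_p\subset\A^\times$. For any compact open subgroup $H\subset\A^\times$, let $\cX(H)$ be the set of characters in $\cX$ which are trivial on $H$.

\begin{lemma}\label{units}
\begin{enumerate}
\item If $N\geq6$, then $H_R\cap K^\times=\varepsilon^\Z$.
\item Suppose that $\eta'>0$ for all $\eta\in H\cap K^\times$. If $a\in\A^\times$ satisfies $\chi(a)=1$ for all $\chi\in\cX(H)$, then $a\in\beta H$ for some $\beta\in K^\times$ with $\beta'>0$.
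\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\eta$ be a unit with $\eta\equiv1$ modulo $tR$. After multiplying by a power of $\varepsilon$, we have $\varepsilon^{-1/2}\leq|\eta|\leq\varepsilon^{1/2}$. If $\eta\neq1$, then
$$N\leq|(\eta-1)(\eta'-1)|\leq2+\varepsilon^{1/2}+\varepsilon^{-1/2}=2+\sqrt{N+4},$$
which forces $N\leq5$.

(2) Consider the finite group $\A^\times/\{\beta\in K^\times:\beta'>0\}H$. By hypothesis the class of $-1$ is non-trivial. The set $\cX(H)$ consists of the characters which take the value $-1$ on this class. It is the complement of a subgroup of index two, so it generates the dual group.
\end{proof}

\begin{theorem}\label{rigid}
Let $N\geq6$, and let $\Lambda$ and $\tilde\Lambda$ be $\varepsilon$-stable lattices. Suppose that $\varphi:G_\Lambda\to G_{\tilde\Lambda}$ is a group isomorphism such that
$$\ga{\varphi(y)}=\ga y,\qquad\ell(\varphi(y)+t\tilde\Lambda)=\ell(y+t\Lambda)\qquad(y\in G_\Lambda).$$
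Then $\tilde\Lambda=\beta\Lambda$ for a totally positive $\beta\in K$.
\end{theorem}

\begin{proof}
For $\chi\in\cX$ put $V_\chi(y)=z(y+t\Lambda,\chi)$, and define $\tilde V_\chi$ on $G_{\tilde\Lambda}$ in the same way. By Lemma \ref{allchars},
\begin{equation}\label{VV}
\tilde V_\chi\circ\varphi=V_\chi .
\end{equation}
The function $V_\chi$ is the tensor product of functions $V_{\chi,p}$ on the groups $\Lambda_p/t\Lambda_p$. Once we choose a generator $y_p$ of $\Lambda_p$, each $V_{\chi,p}$ becomes a non-zero multiple of the function in Lemma \ref{local}.

\emph{Step 1: the multiplier rings $R$ and $\tilde R$ coincide.}
By Lemma \ref{local}, $V_\chi\neq0$ exactly when $\chi\in\cX(H_R)$. So (\ref{VV}) gives $\cX(H_R)=\cX(H_{\tilde R})$. Let $h\in H_R$. By Lemma \ref{units} we can write $h=\beta\tilde h$ with $\beta\in K^\times$ and $\tilde h\in H_{\tilde R}$. Then $\beta$ lies in $H_{R\tilde R}\cap K^\times=\varepsilon^\Z$, so $h\in H_{\tilde R}$. By symmetry, $H_R=H_{\tilde R}$.

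For $p\mid N$ the group $1+tR_p$ determines $R_p$. For odd $p\nmid N$ the group $R_p^\times$ determines $R_p$, by (\ref{index}). If $2\nmid N$, both orders are maximal at $2$, since $N(N+4)$ is odd. Hence $R=\tilde R$, and the two lattices have the same $m$.

\emph{Step 2: choice of an idele.}
Call a prime $p\mid N$ regular if $p$ is odd, or if $p=2$ and $8\mid N$. There is a regular prime, since $N\geq6$. As $m^2$ divides $N(N+4)$, a regular prime satisfies
\begin{equation}\label{ordm}
\ord_p(m)\leq\tfrac12\ord_p(N)+\ord_p(2)<\ord_p(N).
\end{equation}

Let $p$ be regular, and let $\tilde y_p\in\tilde\Lambda_p$ lift $\varphi(y_p)$. Comparing the squares of the Gaussians gives $Q_{\tilde\Lambda}(\tilde y_p)\equiv Q_\Lambda(y_p)$ modulo $(N/m)\Z_p$. By (\ref{ordm}), $\tilde y_p$ is a generator of $\tilde\Lambda_p$. The signs in (\ref{gauss}) therefore agree, and comparing the Gaussians themselves gives
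\begin{equation}\label{np}
n_p:=Q_{\tilde\Lambda}(\tilde y_p)/Q_\Lambda(y_p)\in1+(2N/m)\Z_p .
\end{equation}
We set $a_p=\tilde y_p/y_p$.

Next suppose that $2$ divides $N$ but is not regular, and that some $\chi\in\cX(H_R)$ is non-trivial on $R_2^\times$. The ring $R_2/tR_2$ has order at most $4$ and has a non-trivial unit. It is therefore local, and its units fix all of its non-units. So for every such $\chi$, the support of $V_{\chi,2}$ is exactly the set of generators, and the same is true of $\tilde V_{\chi,2}$. By (\ref{VV}), $\varphi(y_2)$ lifts to a generator $\tilde y_2$ of $\tilde\Lambda_2$. We again set $a_2=\tilde y_2/y_2$.

At every remaining prime choose any $a_p$ with $a_p\Lambda_p=\tilde\Lambda_p$. We obtain an idele $a$ with $a\Lambda=\tilde\Lambda$, and an automorphism $\psi=a^{-1}\varphi$ of the group $G_\Lambda$. It fixes $y_p$ for the primes treated in the two preceding paragraphs.

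\emph{Step 3: $\chi(a)=1$ for all $\chi\in\cX(H_R)$.}
By (\ref{VV}) we have $V_\chi=\chi(a)V_\chi\circ\psi$. The function $V_\chi$ is a non-zero pure tensor, and $\psi$ preserves the primary decomposition. Hence there are scalars $c_p$, for $p\mid N$, with
$$V_{\chi,p}\circ\psi=c_pV_{\chi,p},\qquad\prod_pc_p=\chi(a)^{-1}.$$
It suffices to find a fixed point of $\psi$ in the support of each $V_{\chi,p}$. If $\chi$ is trivial on $R_p^\times$, we take $0$. Otherwise we can take $y_p$, unless $p$ is regular and we are in case (3) of Lemma \ref{local}.

In that case put $w=xy_p$ and $\nu=\frac12\ord_p(N)$. By (\ref{tt}), both components of $t=(t_1,t_2)$ have valuation $\nu$, so $w$ has order $p^\nu$. Since $\psi$ preserves the support of $V_{\chi,p}$, we have $\psi(w)=bw$ for an integer $b$. The number $\omega_\Lambda(tw,y_p)$ is a unit multiple of $t_2$, so $\ga{w;y_p}$ is a root of unity of order $p^\nu$. Multiplication by $a_p$ scales $\omega$ by $n_p$, and $\varphi$ preserves the bicharacter. Therefore
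$$\ga{w;y_p}=\ga{\psi(w);\psi(y_p)}^{n_p}=\ga{w;y_p}^{bn_p}.$$
By (\ref{ordm}) and (\ref{np}), $n_p\equiv1$ modulo $p^\nu$. Thus $b\equiv1$ modulo $p^\nu$, and $w$ is the required fixed point.

\emph{Step 4: orientation.}
By Lemma \ref{units}, $a\in\beta H_R$ with $\beta'>0$, and so $\tilde\Lambda=\beta\Lambda$. The group $H_R$ acts trivially on $G_\Lambda$, so $\varphi(y_p)=\beta y_p$ for a regular prime $p$. If $\beta<0$, then $Q_{\tilde\Lambda}(\beta y_p)=-Q_\Lambda(y_p)$. The equality of Gaussians then gives $mQ_\Lambda(y_p)/N\in\Z_p$, contrary to (\ref{ordm}). Hence $\beta$ is totally positive.
\end{proof}

\section{Near-group categories}

\subsection{Morita equivalence}
The passage from Morita equivalence to tensor equivalence requires no number theory.

\begin{lemma}\label{morita}
Let $\cC$ and $\tilde\cC$ be Morita equivalent near-group categories of types $G+|G|$ and $\tilde G+|\tilde G|$. If $\cC$ has a unitary Galois conjugate, then $\cC$ and $\tilde\cC$ are tensor equivalent.
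\end{lemma}

\begin{proof}
After conjugating both categories, we may assume that $\cC$ is unitary. Then $\tilde\cC$ is pseudo-unitary, and we use the positive spherical structures. With $N=|G|$, we have $\FP(\rho)=\varepsilon-1$ and $D:=\FP(\cC)=N(1+\varepsilon)$. This is increasing in $N$, so $|\tilde G|=N$.

Let $\cB=\cZ(\cC)$. Write $U:\cB\to\cC$ for the forgetful functor and $S$ for the unitary $S$-matrix. The characters of $K_0(\cB)$ are $\vartheta_W(X)=S_{XW}/S_{1W}$, for simple $W$. The Galois conjugate $\FP'$ of $\FP$ is a real character, so it equals $\vartheta_Y$ for a unique simple object $Y$, which is self-dual. Note that $Y$ depends only on $\cB$.

We claim that $U(Y)=1\oplus\rho$. The characters $\vartheta$ of $K_0(\cC)$ are $\FP$, $\FP'$ and $N-1$ characters vanishing on $\rho$. Their formal codegrees $f_\vartheta$ are $D$, $D/\varepsilon$ and $N$ respectively. The class of the canonical Lagrangian algebra $L\in\cB$ is fixed by $S$, so
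$$\sum_W\frac{[L:W]\FP(W)}{D}\,\vartheta_W(X)=[U(X):1]=\sum_\vartheta\frac{\vartheta(U(X))}{f_\vartheta}.$$
Since $\vartheta(U(L))=f_\vartheta$, only one term on the right involves the character $\vartheta_Y$. Linear independence of characters gives $[L:Y]\FP(Y)=\varepsilon=1+\FP(\rho)$. The claim follows, because $[L:Y]=[U(Y):1]$ and $\FP(\rho)$ is irrational.

Let $\cB_0$ be the centralizer of the $N$ invertible objects of $\cB$. It has dimension $D^2/N$. It contains $Y$, since $\vartheta_Y$ is $1$ on invertible objects. So $U:\cB_0\to\cC$ is surjective, and $\cC$ is the category of modules over a connected \'etale algebra $A\in\cB_0$ of dimension $D/N=1+\varepsilon$. As $A$ contains $1$ and $Y$, we have $A=1\oplus Y$. The same argument shows that $\tilde\cC$ is the category of modules over a connected \'etale algebra $\tilde A=1\oplus Y$ in the same category $\cB_0$. It remains to prove that these algebras are isomorphic.

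The endomorphism algebra of the free $A$-$\tilde A$ bimodule $A\otimes\tilde A$ has dimension $\dim\Hom(1,A\otimes\tilde A)=2$. So this bimodule is a sum of two simple bimodules $M_1$ and $M_2$, and $\Hom(1,M_i)\neq0$ for both. View them as $A$-modules, that is, as objects of $\cC$. Each contains the unit object, and their sum is $U(\tilde A)=1\oplus1\oplus\rho$. Hence one of them is isomorphic to $A$ as an $A$-module. The action of $\tilde A$ on it gives a unital algebra map $\tilde A\to A$. This map is injective because $\tilde A$ is a simple algebra, and so it is an isomorphism.
\end{proof}

\subsection{Equivalence and fields of definition}

\begin{proof}[Proof of Theorem \ref{main}]
We know that (1) implies (2), and (2) is equivalent to (3) by Lemma \ref{morita}. Assume (2). Then the two matrices have the same trace $N+2$; let $\Lambda_1$ and $\Lambda_2$ be the corresponding lattices. Theorem \ref{recon} gives an isomorphism $\varphi$ with $F_{\Lambda_2}\circ\varphi=F_{\Lambda_1}$. By (\ref{Fprops}) it preserves Gaussians. It preserves the values of $\ell$ by Theorem \ref{limit}, together with the fact that $\ell$ vanishes on lattices. For $N\geq6$, Theorem \ref{rigid} gives (1).

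For $N\leq5$ we use the equality $\mu_{\gamma_1}=\mu_{\gamma_2}$, which follows from (\ref{Fprops}). Conjugacy classes of trace greater than $2$ correspond to cyclic words involving both of the letters $\mathsf R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathsf L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. By Rademacher's formula $\mu_\gamma=\mathbf e(\Psi/24)$, where $\Psi$ is the number of letters $\mathsf R$ minus the number of letters $\mathsf L$. For $N\leq5$ the words are $\mathsf R^i\mathsf L^j$ with $ij=N$, together with $\mathsf{RLRL}$ when $N=5$. For each $N$ their values of $\Psi$ are distinct modulo $24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Let $\Lambda$ correspond to $\gamma$, so that $R$ is its ring of multipliers. By Lemma \ref{morita} and Theorem \ref{recon}, there is an automorphism $\varphi_0$ of $G_\Lambda$ with $\pm\sigma\circ F_\Lambda=F_\Lambda\circ\varphi_0$. Evaluating at $0$ shows that $\sigma$ fixes $K$. Write $\sigma|_{K^{\mathrm{ab}}}=[a]$ and $\tilde\Lambda=a^{-1}\Lambda$.

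The automorphism $\sigma$ raises roots of unity to the power $k=(|a|\,aa')^{-1}\in\hat\Z^\times$, and $Q_{\tilde\Lambda}(a^{-1}y)=kQ_\Lambda(y)$. Using (\ref{gauss}) and (\ref{Fprops}), we get
$$\ga{a^{-1}y}=\sigma\ga y=\ga{\varphi_0(y)}.$$
By (\ref{Fsquare}) and Lemma \ref{recip}, for $y\neq0$ we also have
$$\ell(a^{-1}y+t\tilde\Lambda)=\log|\sigma F_\Lambda(y)|=\ell(\varphi_0(y)+t\Lambda).$$
Thus Theorem \ref{rigid} applies to $\varphi=a^{-1}\varphi_0^{-1}$. It shows that $a^{-1}\Lambda$ is a totally positive multiple of $\Lambda$, as required.
\end{proof}

\subsection{Examples}
For each $N$, conjugate all the $\cC_\gamma$ of trace $N+2$ by one automorphism which is non-trivial on $K$. This produces unitary categories, to which Theorem \ref{main} still applies.

\begin{corollary}
The number of Morita classes of unitary near-group categories of type $G+|G|$ with $|G|=N$ is at least
$$\sum_{R\ni\varepsilon}h^+(\mathrm{disc}(R)),$$
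where $R$ runs over the orders of $K$ containing $\varepsilon$. For $G=\Z_N$ there are at least $h^+(N^2+4N)=N^{1+o(1)}$ classes. For $|G|\leq X$ there are at least $(1+o(1))X^2/(2\log X)$.
\end{corollary}

\begin{proof}
The sum counts the conjugacy classes of trace $N+2$. If $R=\Z[\varepsilon]$, then $G_\Lambda\cong R/tR\cong\Z_N$. The regulator of this order is $O(\log N)$, so the class number formula and Siegel's theorem give the size of $h^+$. The last statement is the prime geodesic theorem for $\SL_2(\Z)$; see \cite{Sa}.
\end{proof}

For $N=1,\dots,7$ the sum equals $1,2,2,3,3,4,2$. These are the numbers of unitary categories found by Evans and Gannon \cite{EG14}, so the bound is attained in this range.

\section{Generalized Haagerup subfactors}

\subsection{The double sine solution}
Let $n\geq3$ be odd, and set
$$d=\frac{n+\sqrt{n^2+4}}2,\qquad\varepsilon=d^2,\qquad R=\Z[d],\qquad\Omega=\frac{(1+d)^2}d .$$
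Then $d'=-1/d$ and $R^\times=\pm d^\Z$. A generalized Haagerup category for $\Z_n$ has simple objects $g$ and $g\rho$, for $g\in\Z_n$, with $g\rho\cong\rho g^{-1}$ and $\rho^2\cong1\oplus\bigoplus_gg\rho$. We use the following facts.

\begin{enumerate}
\item[(a)] A matrix $(A_{g,h})_{g,h\in\Z_n}$ solving the Haagerup-Izumi equations defines such a category. Two solutions give equivalent categories if and only if they differ by an automorphism of $\Z_n$. A Hermitian solution of Q-system type with dimension parameter $d$ gives the principal even part of a generalized Haagerup subfactor, with Q-system $1\oplus\rho$. The equations and the Q-system condition are preserved by Galois conjugation. See \cite[Theorem 2]{EG17} and \cite[Section 2]{GSY}.

\item[(b)] There is a solution $A$ of Q-system type with dimension parameter $d'$ \cite[Section 3]{GSY}. Its entries $A_{g,0}=A_{0,g}=A_{g,g}$ lie in $K$. When $0,g,h$ are distinct,
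$$A_{g,h}=\frac{s_gs_{h-g}}{s_h},\qquad s_gs_{-g}=-\frac1\Omega .$$
For $0<g<n$, the number $\sqrt\Omega\,s_g$ is a root of unity times
$$S(1+d^{-1}+g\,|\,1+d^{-1},1+d).$$

\item[(c)] Let $\cC$ be the principal even part of a generalized Haagerup subfactor for $\Z_n$. Every connected separable algebra in $\cC$ is Morita equivalent to $1\oplus\rho$ or to the algebra of a subgroup $J\subset\Z_n$. The dual category with respect to $1\oplus\rho$ has no non-trivial invertible objects \cite[Theorem 1(3)]{GSY}.
\end{enumerate}

The cosets of $R$ in $(d+1)^{-1}R$ are
$$Y_g=\frac{gd}{d+1}+R=\frac{g(d-1)}n+R\qquad(g\in\Z_n).$$
They satisfy $dY_g=-Y_g$.

\begin{lemma}\label{sine}
For $0<g<n$ we have $\Omega|s_g|^2=e^{\ell(Y_g)}$.
\end{lemma}

\begin{proof}
Write $Y=Y_g$. Since $d^2=1+nd$ lies inside the cone spanned by $1$ and $d$,
$$\Xi(s;Y,1,d)=\Xi(s;Y,1,d^2)+\Xi(s;Y,d^2,d).$$
The last term equals $d^{-s}\Xi(s;-Y,d,1)=-d^{-s}\Xi(s;Y,1,d)$. By Theorem \ref{limit},
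$$\ell(Y)=2\,\Xi'(0;Y,1,d)=2\log S(w\,|\,1,d),\qquad w=\Big(1-\frac gn\Big)+\frac gnd=1+\frac{gd}{d+1}.$$
The double sine is unchanged when all three arguments are multiplied by $1+d^{-1}$, and this gives the value in (b).
\end{proof}

Consequently, when $0,g,h$ are distinct,
\begin{equation}\label{Asquare}
\Omega A_{g,h}^2=(\text{root of unity})\cdot e^{\ell(Y_g)+\ell(Y_{h-g})-\ell(Y_h)} .
\end{equation}

\subsection{The Galois orbit}

\begin{lemma}\label{orbit}
Let $\sigma\in\Gal(\overline\Q/K)$ and $k\in\Z_n^\times$. Suppose that $|\sigma(A_{g,h})|=|A_{kg,kh}|$ for all $g,h$. Then $\sigma$ is trivial on the ring class field of $R$. If $\sigma=\mathrm{id}$, then $k=1$.
\end{lemma}

\begin{proof}
Write $\sigma|_{K^{\mathrm{ab}}}=[a]$, with $a=1$ if $\sigma=\mathrm{id}$, and lift $k$ to $\hat k\in\hat\Z^\times$. The function $g\mapsto\ell(a^{-1}Y_g)-\ell(\hat kY_g)$ is odd. By (\ref{Asquare}) and Lemma \ref{recip} it is then a homomorphism $\Z_n\to\mathbb R$, so it is zero. By Lemma \ref{allchars}, $\chi(a\hat k)=1$ for every $\chi\in\cX$ such that $z(Y_g,\chi)\neq0$ for some $g$.

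Let $H=\hat R^\times\cap(1+(d+1)\hat R)$. We check that every $\chi\in\cX(H)$ has this property, choosing $g$ one prime at a time. For $p\nmid n$ the local factor is non-zero by Lemma \ref{order}. For $p\mid n$ we have $R_p=\Z_p\times\Z_p$, and we can order the factors so that $(d+1)R_p=\Z_p\times n\Z_p$. The local cosets are $\Z_p\times(x+\Z_p)$, with $x\in n^{-1}\Z_p$. The first component of $\chi_p$ is unramified, and the second is trivial on $1+n\Z_p$. We get a non-zero factor by taking $x=0$ if the second component is unramified, and $x=1/n$ otherwise.

Since $R^\times=\pm d^\Z$ and $R/(d+1)\cong\Z_n$, we have $H\cap K^\times=(-d)^\Z$, and $(-d)'>0$. So Lemma \ref{units}(2) gives $a\hat k\in\beta H$ with $\beta'>0$. In particular $a\in K^\times\hat R^\times$, which is the first claim. If $a=1$, then $\beta$ is a unit of $R$ with $\beta'>0$. It is therefore a power of $-d$, so $\hat k\in H$ and $k=1$.
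\end{proof}

\begin{proof}[Proof of Theorem \ref{haagerup}]
By (a) and Lemma \ref{orbit}, the conjugates of $A$ under $\Gal(\overline\Q/K)$ give at least $h(n^2+4)$ inequivalent categories. Hence so do the conjugates $\tau(A)$ with $\tau|_K\neq\mathrm{id}$.

For such $\tau$, (\ref{Asquare}) and Lemma \ref{recip} give $|\tau(A_{g,h})|^2=1/|\Omega'|$ when $0,g,h$ are distinct. On the other hand $\tau(A_{g,h})\tau(A_{h,g})=-1/\Omega'$, and $\Omega'<0$. So $\tau(A)$ is Hermitian, and it defines a generalized Haagerup subfactor. Let $\cC$ be its principal even part.

Suppose that the dual of $\cC$ with respect to an indecomposable module category is again the principal even part of such a subfactor. We show that the module category is the regular one. By (c), it comes from a subgroup $J$. The dual contains a connected separable algebra of dimension $1+d$. So for some indecomposable $\cC$-module category $\mathcal M$, there is a simple module over the algebra of $J$ in $\mathcal M$ whose squared dimension is $1+d$. (Here the squared dimension of a simple object is the dimension of its internal endomorphism algebra.)

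This module is a summand of the free module on a simple object $M\in\mathcal M$. Its underlying object is a sum of translates of $M$, so its squared dimension is a rational multiple of that of $M$. If $\mathcal M$ comes from a subgroup, the squared dimensions of its simple objects are rational multiples of $1$ or of $d^2=1+nd$. If $\mathcal M$ comes from $1\oplus\rho$, the principal graph shows that it has one free $\Z_n$-orbit with squared dimension $1+d$, and one further object with squared dimension $n(1+(n-1)d)$. As $n\geq3$, the object $M$ must lie in the free orbit. The free module on $M$ is then simple, with squared dimension $|J|(1+d)$. Thus $J=0$.

It follows that inequivalent categories in our list are Morita inequivalent, and that $\mathrm{BrPic}(\cC)=\mathrm{Out}(\cC)$. By \cite[Theorem 5.9]{Iz18}, $\mathrm{Out}(\cC)$ is the group of $k\in\Z_n^\times$ which preserve $\tau(A)$ up to gauge equivalence. Gauge transformations change the entries only by signs, so such a $k$ satisfies $A_{kg,kh}=\pm A_{g,h}$. Lemma \ref{orbit} gives $k=1$.
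\end{proof}

The centers of these categories have no non-trivial invertible objects. So by \cite{ENO}, their only graded extensions are Deligne products with pointed categories, in contrast to the even groups studied in \cite{GIS}.

Mignard and Schauenburg \cite{MiS} showed, using twisted doubles of finite groups, that modular data do not determine a modular category. In the Haagerup series this happens for all large odd $n$.

\begin{corollary}
As $n\to\infty$ through odd values, there are $n^{1-o(1)}$ generalized Haagerup subfactors for $\Z_n$ whose centers are pairwise inequivalent unitary modular categories with the same modular data.
\end{corollary}

\begin{proof}
By \cite[Theorem 1(2)]{GSY}, the modular data are determined by a metric group of order $n^2+4$. The number of metric groups of odd order is a multiplicative function of the order. Its value at $p^j$ is $e^{O(\sqrt j)}$, uniformly in $p$, so there are $n^{o(1)}$ possibilities. Siegel's theorem gives $h(n^2+4)=n^{1+o(1)}$, and the result follows from Theorem \ref{haagerup}.
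\end{proof}

\begin{thebibliography}{DMNO}

\bibitem[AFK]{AFK} M. Appleby, S. T. Flammia and G. S. Kopp, \emph{A constructive approach to Zauner's conjecture via the Stark conjectures}, arXiv:2501.03970.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010), 209--273.

\bibitem[Ev]{Ev} D. E. Evans, \emph{Haagerup-Izumi modular data from hyperbolic words: S-fold TQFTs, central charge, torsion and the Bethe vacua}, arXiv:2610.18512.

\bibitem[EG11]{EG11} D. E. Evans and T. Gannon, \emph{The exoticness and realisability of twisted Haagerup-Izumi modular data}, Comm. Math. Phys. 307 (2011), 463--512.

\bibitem[EG14]{EG14} D. E. Evans and T. Gannon, \emph{Near-group fusion categories and their doubles}, Adv. Math. 255 (2014), 586--640.

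\bibitem[EG17]{EG17} D. E. Evans and T. Gannon, \emph{Non-unitary fusion categories and their doubles via endomorphisms}, Adv. Math. 310 (2017), 1--43.

\bibitem[GSY]{GSY} T. Gannon, A. Schopieray and H. Yadav, \emph{On Haagerup-Izumi fusion categories}, arXiv:2609.25185.

\bibitem[GRW]{GRW} S. Garoufalidis, D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms II: traces of quantum modular cocycles}, arXiv:2611.12257.

\bibitem[GIS]{GIS} P. Grossman, M. Izumi and N. Snyder, \emph{Graded extensions of generalized Haagerup categories}, arXiv:2201.11901.

\bibitem[Hu]{Hu} T.-C. Huang, \emph{Cyclic Haagerup-Izumi fusion categories at every odd order}, arXiv:2609.15986.

\bibitem[Iz01]{Iz01} M. Izumi, \emph{The structure of sectors associated with Longo-Rehren inclusions II. Examples}, Rev. Math. Phys. 13 (2001), 603--674.

\bibitem[Iz18]{Iz18} M. Izumi, \emph{The classification of $3^n$ subfactors and related fusion categories}, Quantum Topol. 9 (2018), 473--562.

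\bibitem[Ko]{Ko} G. S. Kopp, \emph{The Shintani-Faddeev modular cocycle: Stark units from $q$-Pochhammer ratios}, arXiv:2411.06763.

\bibitem[MiS]{MiS} M. Mignard and P. Schauenburg, \emph{Modular categories are not determined by their modular data}, Lett. Math. Phys. 111 (2021), Paper No. 60.

\bibitem[MoS]{MoS} S. Morrison and N. Snyder, \emph{Non-cyclotomic fusion categories}, Trans. Amer. Math. Soc. 364 (2012), 4713--4733.

\bibitem[RW1]{RW1} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[RW2]{RW2} D. Radchenko and C. Wheeler, work on the rank one Stark conjectures for real quadratic fields (2026), as cited in \cite[Section 1.2]{GRW}.

\bibitem[Ro]{Ro} X.-F. Roblot, \emph{Stark's conjectures and Hilbert's twelfth problem}, Experiment. Math. 9 (2000), 251--260.

\bibitem[Sa]{Sa} P. Sarnak, \emph{Class numbers of indefinite binary quadratic forms}, J. Number Theory 15 (1982), 229--247.

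\bibitem[Sh]{Sh} T. Shintani, \emph{On a Kronecker limit formula for real quadratic fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 167--199.

\bibitem[St]{St} H. M. Stark, \emph{$L$-functions at $s=1$. III. Totally real fields and Hilbert's twelfth problem}, Adv. Math. 22 (1976), 64--84.

\bibitem[Ta]{Ta} J. Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progr. Math. 47, Birkh\"auser, 1984.

\bibitem[Ya]{Ya} S. Yamamoto, \emph{On Kronecker limit formulas for real quadratic fields}, J. Number Theory 128 (2008), 426--450.

\end{thebibliography}

\end{document}
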